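# Normalization for Fitch-Style Modal Calculi by Naming the Locks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitch-style lambda calculi support a necessity modality by placing locks in the typing context. Valliappan, Ruch and Tomé Cortiñas normalize these calculi, with both β- and η-rules, by evaluation in a possible-world model. We give a simpler, self-contained proof of their theorem, for the same model and for the logics IK, IT, IK4 and IS4 at once. When locks have names, box is an abstraction, unbox is an application to a word of locks, and substitution is the ordinary one. A short computation with sets and functions then shows that normal forms are unique. This replaces the soundness theorem for possible-world models, along with its coherence conditions and categorical semantics. What remains is one logical relation, in which the modality is treated as a function type.

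## 1 Introduction

A necessity modality $\Box$ lets a type record that a value does not depend on the assumptions currently at hand. Fitch-style calculi [3, 4, 12] enforce this with a *lock*, a context entry that hides the variables to its left. They add two rules to the simply-typed lambda calculus:

$$
\frac{\Gamma,\mathsf{lock}\vdash t:A}{\Gamma\vdash \mathsf{box}\,t:\Box A}
\qquad\qquad
\frac{\Theta\vdash t:\Box A\qquad \Theta\lhd\Gamma}{\Gamma\vdash \mathsf{unbox}\,t:A}
$$

Here $\Theta\lhd\Gamma$ says that $\Gamma$ extends $\Theta$ to the right, and that the number of locks added lies in a set $S$. The choice of $S$ determines the logic.

| Calculus | Axioms besides K | $S$ |
|---|---|---|
| $\lambda_{\mathrm{IK}}$ | none | $\{1\}$ |
| $\lambda_{\mathrm{IT}}$ | T: $\Box A\Rightarrow A$ | $\{0,1\}$ |
| $\lambda_{\mathrm{IK4}}$ | 4: $\Box A\Rightarrow\Box\Box A$ | $\{1,2,\dots\}$ |
| $\lambda_{\mathrm{IS4}}$ | T and 4 | $\{0,1,2,\dots\}$ |

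Let $\sim$ be the equivalence generated by the β- and η-rules for functions and for $\Box$. A function $\mathsf{norm}$ from terms to normal forms is *complete* if $t\sim u$ implies $\mathsf{norm}\,t=\mathsf{norm}\,u$, and *adequate* if the converse holds. Valliappan, Ruch and Tomé Cortiñas [16] obtain such a function through normalization by evaluation (NbE): they evaluate a term in a particular possible-world model and quote the result. Their Theorems 4 and 7 treat $\lambda_{\mathrm{IK}}$ and $\lambda_{\mathrm{IS4}}$, and their Section 3.3 outlines the other two calculi.

Their proof has two halves. Adequacy comes from a logical relation. Completeness comes from the soundness of evaluation, which rests on coherence laws for frames, an adjunction on presheaves, a comonad for $\lambda_{\mathrm{IS4}}$, and versions of Clouston's categorical soundness theorem [4].

In this paper, we replace the second half by one elementary lemma, and we merge the modal cases of the first half with the cases for functions. We never prove an equation between values of the possible-world model, so we need no naturality or coherence conditions. The proof assumes only the usual facts about capture-avoiding substitution.

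Section 2 explains the idea, and Section 3 proves the theorem (Theorem 6). Section 4 derives completeness for a single set model. It also shows that the logical relation can be dropped if one only wants some complete and adequate normalization function.

## 2 Main Idea

**Locks as Names.** Give every lock a name. Write $\mathsf{box}\,t$ as $\lambda k.t$, where $k$ names the new lock. Write $\mathsf{unbox}\,t$ as $t\langle k_1\dots k_p\rangle$, where the word lists the locks that the rule crosses. The three axioms are then proved by

$$
\mathrm K=\lambda f.\lambda x.\lambda k.\,(f\langle k\rangle)(x\langle k\rangle),\qquad
\mathrm T=\lambda x.\,x\langle\rangle,\qquad
4=\lambda x.\lambda k.\lambda l.\,x\langle kl\rangle .
$$

The equations for $\Box$ become $(\lambda k.t)\,w\sim t[w/k]$ and $t\sim\lambda k.\,t\langle k\rangle$. These are the equations of a function type whose arguments are words. Weakening leaves a term unchanged, and the adjustment of inner $\mathsf{unbox}$es during a β-step is ordinary substitution.

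**One Model for Each Task.** The model in [16] has two tasks: to produce normal forms and to validate the equations. Suppose that the first is done, so that $t\sim\mathsf{norm}\,t$. Then $t\sim u$ gives $\mathsf{norm}\,t\sim\mathsf{norm}\,u$, and completeness follows if equivalent normal forms are equal.

This last fact can be tested in any sound model, even one that ignores the scoping imposed by locks. We use plain sets, and read $\Box B$ as the set of functions from words to $B$. Soundness is then just the soundness of the ordinary lambda calculus.

## 3 Set Semantics, Possible-World Semantics and NbE

Throughout this section we fix one of the four calculi.

**Types, Contexts and Extensions.** Types are given by $A,B::=\iota\mid A\Rightarrow B\mid\Box B$. A *sort* $\alpha$ is a type or the symbol $\mathsf L$. We write $\mathsf L\Rightarrow B$ for $\Box B$, so that every type other than $\iota$ has the form $\alpha\Rightarrow B$.

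Each sort has its own infinite supply of *names* $z$. Names of sort $\mathsf L$ are *locks* $k,l$, and the others are *variables* $x,y$. A *word* $w$ is a finite list of locks, and has sort $\mathsf L$. We identify a lock $k$ with the word $\langle k\rangle$.

A *context* is a list of distinct names. We write $\Gamma\subseteq\Gamma'$ if $\Gamma'$ arises from $\Gamma$ by inserting variables. We write $\Theta\lhd_w\Delta$, and speak of an *extension*, if $\Delta=\Theta,\Xi$ and the locks of $\Xi$ form a word $w$ whose length is in $S$. The extension is *tight* if $\Xi$ is empty or begins with a lock.

One may admit all extensions or only the tight ones, and our proof covers both conventions. In [16], $\lambda_{\mathrm{IK}}$ admits only tight extensions and $\lambda_{\mathrm{IS4}}$ admits all. We use three evident properties.

- **(E1)** $\Gamma\lhd_k\Gamma,k$.
- **(E2)** If $\Theta\lhd_w\Delta\subseteq\Delta'$, then $\Theta\subseteq\Theta'\lhd_w\Delta'$ for some $\Theta'$. Take the part of $\Delta'$ before the first name of $\Xi$, or all of $\Delta'$ if $\Xi$ is empty.
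- **(E3)** If $p\in S$, then the concatenation of $p$ consecutive extensions is an extension.

### 3.1 Terms, Substitutions and Equational Theory

Terms are given by $t::=x\mid\lambda z.t\mid t\,r$, up to renaming of bound names, where an *argument* $r$ is a term or a word. In the following rules, $x$ has type $A$ and $z$ has sort $\alpha$.

$$
\frac{\text{no lock in }\Gamma'}{\Gamma,x,\Gamma'\vdash x:A}\ \mathsf{Var}
\qquad\qquad
\frac{\Gamma,z\vdash t:B}{\Gamma\vdash\lambda z.t:\alpha\Rightarrow B}\ \mathsf{Abs}
$$

$$
\frac{\Gamma\vdash t:A\Rightarrow B\qquad\Gamma\vdash u:A}{\Gamma\vdash t\,u:B}\ \mathsf{App}
\qquad\qquad
\frac{\Theta\vdash t:\Box B\qquad\Theta\lhd_w\Gamma}{\Gamma\vdash t\,w:B}\ \mathsf{Unbox}
$$

Substitution is the usual capture-avoiding operation. It replaces variables by terms and locks by words, which are spliced into the surrounding word. Well-typed substitutions $\Delta\vdash\sigma:\Gamma$ are generated from the empty one by

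$$
\frac{\Delta\vdash\sigma:\Gamma\qquad\Delta\vdash u:A}{\Delta\vdash(\sigma,u/x):\Gamma,x}
\qquad\qquad
\frac{\Theta\vdash\sigma:\Gamma\qquad\Theta\lhd_w\Delta}{\Delta\vdash(\sigma,w/k):\Gamma,k}
$$

By induction and (E2), the typing of terms and of substitutions is preserved under $\subseteq$.

Given $\Gamma_0\lhd_w\Gamma$ and $\Delta\vdash\sigma:\Gamma$, we *trim* $\sigma$ by removing its entries beyond $\Gamma_0$ and concatenating the extensions met on the way. By (E3), this gives $\Theta\vdash\sigma_0:\Gamma_0$ with $\Theta\lhd_{w\sigma}\Delta$. An induction now shows that $\Gamma\vdash t:A$ implies $\Delta\vdash t\sigma:A$. It uses trimming for $\mathsf{Unbox}$, and weakening or (E1) for $\mathsf{Abs}$.

The relation $\sim$ is the least congruence on well-typed terms in context such that

$$
(\lambda z.t)\,r\sim t[r/z],\qquad\qquad t\sim\lambda z.\,t\,z\quad(z\text{ new}).
$$

It too is preserved under $\subseteq$. A *neutral* term has the form $x\,r_1\dots r_p$, where each $r_i$ is a word or a normal form. A *normal form* is a neutral term of type $\iota$, or an abstraction whose body is a normal form.

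**Comparison with the Nameless Syntax.** In [16], variables are De Bruijn indices and $\mathsf{unbox}$ records its extension. Once $\Gamma$ is named, a term in that sense is exactly a *derivation* of a judgement $\Gamma\vdash t:A$. We call $t$ its *subject*. The sets $\mathrm{Ne}(\Gamma,A)$ and $\mathrm{Nf}(\Gamma,A)$ consist of the derivations with neutral and normal subject, respectively.

Nameless weakening and substitution are the two inductions above, so they act on subjects as the identity and as $t\mapsto t\sigma$. Hence the nameless congruence, β- and η-rules become ours on passing to subjects.

When non-tight extensions are admitted, the nameless theory has one more rule, for *explicit weakening* [16, Section 3.2.3]. It moves variables from the start of an extension into the premise of $\mathsf{Unbox}$, by weakening that premise. It does not change the subject.

**Lemma 1.** *Every derivation is equivalent to a unique derivation that has the same subject and uses only tight extensions. Two derivations in the same context are equivalent if and only if their subjects are.*

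*Proof.* The subject determines the last rule and the types of its premises. A tight extension for $w$ starts at the first letter of $w$, or is empty if $w$ is. So the contexts of the premises are determined too, which gives uniqueness.

For existence, use induction on the size of the subject. If the last rule uses a non-tight extension, tighten it by explicit weakening. Then apply the induction hypothesis to the premises.

We have seen that equivalent derivations have equivalent subjects. Conversely, every instance of our equational rules comes from an instance of a nameless rule. Derivations with the same subject are equivalent by the first claim, so a proof of $t\sim u$ lifts step by step. ∎

### 3.2 Set Semantics and Uniqueness of Normal Forms

Let $T$ be the set of well-founded trees generated as follows. Every variable and every word is a leaf. A pair $(a,b)$ of trees is a tree. A family $(a_z)_z$ of trees, indexed by all the names of one sort, is a tree. Put

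$$
D_\iota=T,\qquad D_{\mathsf L}=\text{the set of words},\qquad D_{\alpha\Rightarrow B}=\text{the set of functions }D_\alpha\to D_B .
$$

An *assignment* $\rho$ sends every name of sort $\alpha$ to an element of $D_\alpha$. We interpret terms and words without regard to contexts:

$$
x^\rho=\rho(x),\qquad
\langle k_1\dots k_p\rangle^\rho=\rho(k_1)\cdots\rho(k_p),\qquad
(\lambda z.t)^\rho(d)=t^{\rho[z:=d]},\qquad
(t\,r)^\rho=t^\rho(r^\rho).
$$

The usual induction gives $(t[r/z])^\rho=t^{\rho[z:=r^\rho]}$. Its only new case is that of words, which holds because concatenation is associative. Thus β and η are valid, and $t\sim u$ implies $t^\rho=u^\rho$ for all $\rho$.

By recursion on sorts, we define maps ${\downarrow}:D_\alpha\to T$, maps ${\uparrow}:T\to D_A$ for types $A$, and an assignment $g$. At $\iota$ both maps are the identity, and at $\mathsf L$ we put ${\downarrow}w=w$. At $\alpha\Rightarrow B$ we put

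$$
{\downarrow}f=\big({\downarrow}f(g(z))\big)_{z\text{ of sort }\alpha},\qquad\qquad
({\uparrow}a)(d)={\uparrow}(a,{\downarrow}d),
$$

where $g(x)={\uparrow}x$ and $g(k)=\langle k\rangle$. We write $\hat r$ for the tree ${\downarrow}(r^g)$.

**Lemma 2 (Uniqueness).** *If $n$ and $m$ are normal forms of the same type and $\hat n=\hat m$, then $n=m$. In particular, equivalent normal forms are equal.*

*Proof.* We use induction on the size of $n$.

At type $\alpha\Rightarrow B$, rename bound names so that $n=\lambda z.n'$ and $m=\lambda z.m'$. Since $g[z:=g(z)]=g$, the components of $\hat n$ and $\hat m$ at $z$ are $\widehat{n'}$ and $\widehat{m'}$. Hence $n'=m'$.

At type $\iota$, let $n=x\,r_1\dots r_p$ and $m=y\,s_1\dots s_q$. Unfolding ${\uparrow}x$ gives

$$\hat n=(\dots((x,\hat r_1),\hat r_2)\dots,\hat r_p),$$

and similarly for $m$. Hence $x=y$, $p=q$ and $\hat r_i=\hat s_i$ for all $i$. The arguments $r_i$ and $s_i$ have the same sort, which is fixed by the type of $x$. If they are words, they are equal because $\hat w=w$. Otherwise they are equal by the induction hypothesis. ∎

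### 3.3 NbE Model

We recall the model $\mathcal M$ of [16]. Its worlds are contexts with their names erased. Its two accessibility relations are the order-preserving embeddings $\Gamma\le\Theta$, which are the erasures of inclusions $\Gamma\subseteq\Theta$, and the extensions. Nothing in the model depends on names. We use names only to specify embeddings and extensions and to read off subjects.

$$
\begin{aligned}
\llbracket\iota\rrbracket_\Gamma&=\mathrm{Ne}(\Gamma,\iota)
&\llbracket\cdot\rrbracket_\Delta&=\{()\}\\
\llbracket A\Rightarrow B\rrbracket_\Gamma&=\textstyle\prod_{o:\Gamma\le\Theta}\big(\llbracket A\rrbracket_\Theta\to\llbracket B\rrbracket_\Theta\big)
&\llbracket\Gamma,x\rrbracket_\Delta&=\llbracket\Gamma\rrbracket_\Delta\times\llbracket A\rrbracket_\Delta\quad(x\text{ of type }A)\\
\llbracket\Box B\rrbracket_\Gamma&=\textstyle\prod_{o:\Gamma\le\Theta}\prod_{e:\Theta\lhd\Delta}\llbracket B\rrbracket_\Delta
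&\llbracket\Gamma,k\rrbracket_\Delta&=\textstyle\sum_{e:\Theta\lhd\Delta}\llbracket\Gamma\rrbracket_\Theta
\end{aligned}
$$

The set $\mathcal M(\llbracket\Gamma\rrbracket,\llbracket A\rrbracket)$ consists of the families of functions $\llbracket\Gamma\rrbracket_\Delta\to\llbracket A\rrbracket_\Delta$ indexed by worlds $\Delta$.

Let a *semantic argument* $d$ be a value $a$ or an extension $e$. Then both kinds of function are applied as $f(o,d)$, and both kinds of nonempty environment are pairs $(\gamma,d)$.

Transport $\mathsf{wk}_o$ along an embedding $o$ weakens a neutral term, and precomposes the first argument of a function with $o$. It acts componentwise on $(\gamma,a)$. It sends $(\gamma,e)$ to $(\mathsf{wk}_{o'}\gamma,e')$, where $o'$ and $e'$ are given by (E2).

Evaluation is defined on derivations, which we denote by their subjects:

$$
\begin{aligned}
\llbracket x\rrbracket\gamma&=\text{the entry of }\gamma\text{ for }x
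&\llbracket t\,u\rrbracket\gamma&=(\llbracket t\rrbracket\gamma)(\mathsf{id},\llbracket u\rrbracket\gamma)\\
(\llbracket\lambda z.t\rrbracket\gamma)(o,d)&=\llbracket t\rrbracket(\mathsf{wk}_o\gamma,d)\qquad
&\llbracket t\,w\rrbracket\gamma&=(\llbracket t\rrbracket\gamma_0)(\mathsf{id},e)
\end{aligned}
$$

In the last clause, $\gamma_0$ and $e$ result from trimming $\gamma$ in the same way as a substitution.

**Reification and Reflection.** The maps $\mathsf{reify}:\llbracket A\rrbracket_\Gamma\to\mathrm{Nf}(\Gamma,A)$ and $\mathsf{reflect}:\mathrm{Ne}(\Gamma,A)\to\llbracket A\rrbracket_\Gamma$ are the identity at $\iota$. At $\alpha\Rightarrow B$ they are given by

$$
\mathsf{reify}\,f=\lambda z.\,\mathsf{reify}\big(f(o_z,d_z)\big),\qquad\qquad
(\mathsf{reflect}\,n)(o,d)=\mathsf{reflect}(n\,d^\flat).
$$

On the left, $z$ is a new name of sort $\alpha$, and

$$
(o_x,d_x)=(\Gamma\subseteq\Gamma,x;\ \ \mathsf{reflect}\,x),\qquad\qquad
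(o_k,d_k)=(\Gamma\subseteq\Gamma;\ \ \Gamma\lhd_k\Gamma,k).
$$

On the right, $n$ is weakened along $o$. If $d$ is a value, then $d^\flat=\mathsf{reify}\,d$. If $d$ is an extension, then $d^\flat$ is its word, and $n\,d^\flat$ is derived by $\mathsf{Unbox}$ with that extension.

Define $\gamma_\Gamma\in\llbracket\Gamma\rrbracket_\Gamma$ by $\gamma_\cdot=()$ and $\gamma_{\Gamma,z}=(\mathsf{wk}_{o_z}\gamma_\Gamma,d_z)$. Finally, let $\mathsf{quote}\,f$ be the tight derivation that Lemma 1 assigns to $\mathsf{reify}(f\,\gamma_\Gamma)$.

**The Logical Relation.** We define $t\approx_\Gamma a$, for $\Gamma\vdash t:A$ and $a\in\llbracket A\rrbracket_\Gamma$, by recursion on $A$. For arguments, $r\approx_{\Theta\to\Delta}d$ means one of two things:

- $r$ is a term, $\Theta=\Delta$ and $r\approx_\Delta d$; or
- $r$ is a word, and $d$ is the extension $\Theta\lhd_r\Delta$.

The clauses for the two shapes of type are

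$$
\begin{aligned}
\iota:&\quad t\approx_\Gamma n&&\iff\ t\sim n,\\
\alpha\Rightarrow B:&\quad t\approx_\Gamma f&&\iff\ t\,r\approx_\Delta f(o,d)\ \text{ for all }o:\Gamma\subseteq\Theta\text{ and }r\approx_{\Theta\to\Delta}d\text{ of sort }\alpha .
\end{aligned}
$$

The empty substitution is related to the empty environment. We put $(\sigma,r/z)\approx_\Delta(\gamma,d)$ if $\sigma\approx_\Theta\gamma$ and $r\approx_{\Theta\to\Delta}d$ for some $\Theta$. Note that a substitution related to an environment is well-typed.

**Lemma 3.**

1. *If $t'\sim t$ and $t\approx_\Gamma a$, then $t'\approx_\Gamma a$.*
2. *Let $o:\Delta\subseteq\Delta'$. If $t\approx_\Delta a$, then $t\approx_{\Delta'}\mathsf{wk}_o a$. If $\sigma\approx_\Delta\gamma$, then $\sigma\approx_{\Delta'}\mathsf{wk}_o\gamma$.*

*Proof.* The first claim follows by induction on the type, since $\sim$ is a congruence preserved under $\subseteq$. The second holds at $\iota$ because $\sim$ is preserved under $\subseteq$, and at $\alpha\Rightarrow B$ because inclusions compose. For environments, use induction on their length. At a lock, (E2) leaves the word of the extension unchanged. ∎

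**Lemma 4.** *Let $A$ be a type.*

1. *If $n\in\mathrm{Ne}(\Gamma,A)$, then $n\approx_\Gamma\mathsf{reflect}\,n$.*
2. *If $t\approx_\Gamma a$ at type $A$, then $t\sim\mathsf{reify}\,a$.*

*Proof.* We use simultaneous induction on $A$. Both claims are immediate at $\iota$, so let $A=\alpha\Rightarrow B$.

For (1), take $o:\Gamma\subseteq\Theta$ and $r\approx_{\Theta\to\Delta}d$. If $r$ is a word, then $r=d^\flat$. Otherwise $r\sim d^\flat$ by (2) at $\alpha$. In both cases $n\,r\sim n\,d^\flat$, and $n\,d^\flat\approx_\Delta\mathsf{reflect}(n\,d^\flat)$ by (1) at $B$. Now apply Lemma 3(1).

For (2), let $\Theta$ be the target of $o_z$. Then

$$z\approx_{\Theta\to\Gamma,z}d_z,\tag{$*$}$$

by (1) at $\alpha$ if $z$ is a variable, and by definition if $z$ is a lock. Hence $t\,z\approx_{\Gamma,z}a(o_z,d_z)$. By η and (2) at $B$,

$$t\sim\lambda z.\,t\,z\sim\lambda z.\,\mathsf{reify}(a(o_z,d_z))=\mathsf{reify}\,a.\qquad∎$$

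**Proposition 5 (Fundamental lemma).** *For every derivation of $\Gamma\vdash t:A$, if $\sigma\approx_\Delta\gamma$ then $t\sigma\approx_\Delta\llbracket t\rrbracket\gamma$.*

*Proof.* We use induction on the derivation.

$\mathsf{Var}$. No lock follows the variable, so its entries in $\sigma$ and $\gamma$ are related at $\Delta$ itself.

$\mathsf{App}$. Apply the hypothesis for the function to the identity embedding and the hypothesis for the argument.

$\mathsf{Unbox}$. Let the subject be $t\,w$. Trimming $\sigma$ and trimming $\gamma$ pass through the same extensions. They therefore give $\sigma_0\approx_\Theta\gamma_0$ and $w\sigma\approx_{\Theta\to\Delta}e$. By the induction hypothesis, $t\sigma=t\sigma_0\approx_\Theta\llbracket t\rrbracket\gamma_0$. Apply this to the identity embedding and $w\sigma\approx_{\Theta\to\Delta}e$.

$\mathsf{Abs}$. Let the subject be $\lambda z.t$, and take $o:\Delta\subseteq\Theta$ and $r\approx_{\Theta\to\Delta'}d$. Lemma 3(2) gives $(\sigma,r/z)\approx_{\Delta'}(\mathsf{wk}_o\gamma,d)$. By β and the induction hypothesis,

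$$
((\lambda z.t)\sigma)\,r\ \sim\ t(\sigma,r/z)\ \approx_{\Delta'}\ \llbracket t\rrbracket(\mathsf{wk}_o\gamma,d)\ =\ (\llbracket\lambda z.t\rrbracket\gamma)(o,d).
$$

Now apply Lemma 3(1). ∎

We can now state the normalization theorem, for the nameless terms and equational theory of [16].

**Theorem 6.** *Consider any of $\lambda_{\mathrm{IK}}$, $\lambda_{\mathrm{IT}}$, $\lambda_{\mathrm{IK4}}$ and $\lambda_{\mathrm{IS4}}$. Let $\mathcal M$ be the possible-world model given by order-preserving embeddings, extensions and the valuation $\mathrm{Ne}(\Gamma,\iota)$. The function*

$$\mathsf{quote}:\mathcal M(\llbracket\Gamma\rrbracket,\llbracket A\rrbracket)\to\mathrm{Nf}(\Gamma,A)$$

*makes $\mathsf{norm}=\mathsf{quote}\circ\llbracket-\rrbracket$ complete and adequate. Moreover, $t\sim\mathsf{norm}\,t$ for every term $t$.*

*Proof.* The identity substitution is related to $\gamma_\Gamma$, by induction on $\Gamma$ using Lemma 3(2) and $(*)$. Proposition 5 gives $t\approx_\Gamma\llbracket t\rrbracket\gamma_\Gamma$. Lemmas 4(2) and 1 then give $t\sim\mathsf{norm}\,t$, which implies adequacy.

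If $t\sim u$, then $\mathsf{norm}\,t\sim t\sim u\sim\mathsf{norm}\,u$. By Lemma 2, $\mathsf{norm}\,t$ and $\mathsf{norm}\,u$ have the same subject. Both derivations are tight, so they are equal by Lemma 1. ∎

## 4 Completeness, Decidability and Normalization Without NbE

This section records two by-products. Neither is needed for Theorem 6.

**Completeness for a Single Model.** The equational theories are shown in [16, Section 4] to be complete for classes of Cartesian closed categories with an adjunction. The model of Section 3.2 is enough by itself. It is the category of sets with the adjunction $(W\times-)\dashv(W\to-)$, where $W$ is the monoid of words.

**Corollary 7.** *Let $\Gamma\vdash t,u:A$. Then $t\sim u$ if and only if $t^\rho=u^\rho$ for all $\rho$. This relation is decidable.*

*Proof.* Soundness was shown in Section 3.2. Conversely, if $t^g=u^g$, then soundness gives $\widehat{\mathsf{norm}\,t}=\hat t=\hat u=\widehat{\mathsf{norm}\,u}$. So $t\sim u$ by Lemma 2 and Theorem 6. To decide the relation, compare $\mathsf{norm}\,t$ with $\mathsf{norm}\,u$. ∎

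**Normalization Without NbE.** Section 3.3 is needed only because Theorem 6 requires $\mathsf{norm}$ to factor through $\mathcal M$. If any complete and adequate function will do, that entire subsection can be replaced by the following argument.

**Proposition 8.** *Every well-typed term can be brought to a normal form by β-contractions and η-expansions.*

*Proof.* Either step, applied to a subterm of a well-typed term, yields an equivalent well-typed term. We may therefore ignore contexts. Say that a term *normalizes* if such steps lead to a normal form.

First, a neutral term $n$ normalizes, by induction on its type. At $\alpha\Rightarrow B$, expand it to $\lambda z.\,n\,z$ and normalize $z$ if it is a variable. The body is then a neutral term of type $B$.

Second, $n[s/z]$ normalizes whenever $n$ is normal and $s$ is a word or a normal form of the same sort as $z$. If $s$ is a word, the result is already normal. Otherwise use induction on the type of $z$, and then on $n$. Abstractions are immediate. If $n=y\,r_1\dots r_p$, the inner hypothesis turns each $r_i[s/z]$ into a word or normal form $s_i$, and we are done unless $y=z$. In that case, contract the $p$ applications in $s\,s_1\dots s_p$ in turn, normalizing after each. Each contraction substitutes a word, or a normal form of smaller type than $z$, into a normal form.

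Finally, use induction on the term. A variable is neutral, and abstractions are immediate. An application becomes $(\lambda z.n)\,s$ by the induction hypothesis, and the second claim applies. ∎

By Lemmas 1 and 2, sending a term to the tight derivation of this normal form is complete and adequate, and agrees with $\mathsf{norm}$.

## 5 Related and Further Work

**Fitch-Style Calculi.** The calculi go back to Borghuis [3] and to Martini and Masini [12]. Clouston [4] proves strong normalization for β-reduction and gives the categorical semantics.

Theorem 6 is due to Valliappan, Ruch and Tomé Cortiñas [16]. The model, reification, reflection and logical relation of Section 3.3 are theirs, rewritten with names, and they in turn follow Coquand [5]. Our contribution is to show that the model need not be proved sound, and to treat $\Box$ and $\Rightarrow$ as one connective. We do not reprove their separate soundness theorems for arbitrary possible-world models. Unlike their development, ours is not mechanized.

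**Other NbE Proofs.** Hu and Pientka [10] give a presheaf NbE proof that is also uniform in the four logics. They work with the context stacks of Davies and Pfenning [6], and parameterize them by the same sets $S$. Their proof first develops a category of Kripke-style substitutions, with truncation operations and their laws. Here trimming is all that remains of this apparatus, and we need no laws for it. Gratzer, Sterling and Birkedal [9] prove normalization for a dependently typed Fitch-style calculus using an untyped domain.

**Named Locks.** Naming locks is not new. It appears in the ticks of Bahr, Grathwohl and Møgelberg [1], and Nuyts and Devriese [14] use a monoid of ticks. Tsukada and Igarashi [15] instantiate transition variables by sequences. Closest to our syntax are the natural deduction systems of Martini, Masini and Zorzi [13]. They label formulas with sequences of tokens, treat $\Box$ like a quantifier, and prove normalization by proof reduction.

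**Set Models and Normal Forms.** Corollary 7 is a modal analogue of Friedman's completeness theorem [8]. The maps ${\downarrow}$ and ${\uparrow}$ adapt those of Berger and Schwichtenberg [2]. Representing a binder by a family indexed by names, which spares us any generation of fresh names, is the idea of weak higher-order abstract syntax [7]. Proposition 8 is the standard argument by hereditary substitution [11, 17].

**Further Modal Axioms.** The proof uses only (E1)–(E3), so it applies to any set $S$ that contains $1$ and satisfies (E3). It does not cover idempotent modalities [4], whose equations identify different words, or the axiom $A\Rightarrow\Box A$, which changes the variable rule. We leave these for future work.
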